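\documentclass[11pt,twoside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Syzygy bundles on Enriques and bielliptic surfaces]{A short proof of the stability of syzygy bundles on Enriques and bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mukherjee and Raychaudhury that, on an Enriques or bielliptic surface $X$, the syzygy bundle of every ample and globally generated line bundle $L$ is cohomologically stable with respect to $L$. One argument covers both classes of surfaces. It makes no use of their elliptic fibrations or their numerical lattices, and requires only that $K_X\equiv 0$, $p_g(X)=0$ and $\chi(\mathcal{O}_X)\geq 0$, in any characteristic.
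\end{abstract}

\maketitle

\section{Introduction}

A globally generated line bundle $L$ on a smooth projective variety $X$ determines a vector bundle $M_L$ of rank $h^0(L)-1$, its {\it syzygy bundle}, through the exact sequence
\begin{equation}\label{syz}
0\to M_L\to H^0(L)\otimes\mathcal{O}_X\to L\to 0.
\end{equation}

These bundles tend to be stable when $L$ is very positive. Results of this kind are due to Ein--Lazarsfeld for curves (\cite{EL92}), to Ein--Lazarsfeld--Mustopa for surfaces (\cite{ELM13}, Theorem A), and to Rekuski in higher dimension (\cite{Rek24}). If $L$ is merely ample and globally generated, stability can fail even on a surface of Picard rank one, as Sarkar has shown (\cite{Sar26}, Theorem C).

No such failure occurs on minimal complex surfaces of Kodaira dimension zero. Camere settled K3 surfaces, as well as abelian surfaces with $L^2\geq 14$ (\cite{Cam12}, Theorems 1 and 2), and Caucci--Lahoz removed the bound on $L^2$ (\cite{CL21}, Theorem 1.5). Torres-L\'opez--Zamora treated Enriques surfaces for which $|L|$ has a smooth member of Clifford index at least two (\cite{TLZ21}). The picture was completed by the following theorem of Mukherjee and Raychaudhury (\cite{MR22}, Theorem 1.1), of which this note gives a simpler proof.

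\begin{theorem}\label{intro}
(See Theorem \ref{main}.) Suppose that $X$ is an Enriques surface in characteristic $\neq 2$, or a bielliptic surface in characteristic $\neq 2,3$. If $L$ is an ample and globally generated line bundle on $X$, then $M_L$ is cohomologically stable with respect to $L$.
\end{theorem}

The starting point is Coand\u{a}'s idea (\cite{Coa11}) of using a vanishing theorem of Green to reduce stability to an upper bound on $h^0(N)$ for line bundles $N$ of small degree. We share this reduction with \cite{ELM13}, \cite{CL21} and \cite{MR22}. From \cite{MR22} we also keep the passage to the moving part of $|N|$, the use of the Hodge index theorem (see also \cite{CL21}), and the remark that $L$ has degree at least two on a curve of arithmetic genus one.

The difference lies in the bound on $h^0(N)$, which is the bulk of the proof. In \cite{MR22} the movable linear systems are classified and their dimensions are computed exactly. For Enriques surfaces this rests on a theorem of Cossec (\cite{Cos83}). For bielliptic surfaces it rests on their two elliptic fibrations, on the results of Serrano and Boada De Narvaez about their numerical classes and cohomology (\cite{Ser90}, \cite{Boa21}), and on an analysis of multiple fibres due to Mella--Palleschi (\cite{MP93}). Big systems and three kinds of pencils are then examined in turn. We replace all of this by one inequality for nef divisors $N>0$ (Proposition \ref{bound}):
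\[
h^0(N)\leq\max\left\{1+\tfrac12N^2,\ \tfrac12L\cdot N\right\}.
\]
The reason behind it is that a system of numerically connected curves with too many sections would make $K_X$ trivial on every member of a pencil, and hence on $X$. The inequality is not sharp for ample $N$ on a bielliptic surface, but it gives the theorem after two lines of arithmetic.

The only tools we quote are textbook ones: Riemann--Roch, Serre duality, adjunction, the Hodge index theorem, the K\"unneth formula and Grauert's theorem. The two classical lemmas that we need, due to Ramanujam and to Green, are proved in the text.

\vspace{5pt}

\noindent\textbf{Conventions.} The ground field is algebraically closed, of arbitrary characteristic. A {\it curve} on a surface is a nonzero effective divisor, possibly reducible or non-reduced. A divisor and its line bundle are denoted by the same letter. We write $\sim$ for linear and $\equiv$ for numerical equivalence, and call two divisors {\it proportional} if one is numerically a positive rational multiple of the other.

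\section{Preliminaries on curves on Enriques and bielliptic surfaces}

From now on, $X$ is a smooth projective surface such that
\begin{equation}\label{hyp}
K_X\equiv 0,\qquad h^0(K_X)=0,\qquad \chi(\mathcal{O}_X)\geq 0.
\end{equation}
The surfaces of Theorem \ref{intro} qualify. They are minimal of Kodaira dimension zero, so $K_X\equiv0$, and by definition they have $p_g=0$ and $h^1(\mathcal{O}_X)\leq 1$.

\subsection{Numerically connected curves} We recall a standard substitute for irreducibility.

\begin{definition}
A curve $D$ is {\it numerically connected} if $A\cdot B>0$ whenever $D=A+B$ is a sum of two curves.
\end{definition}

The next lemma goes back to Ramanujam and holds on every smooth projective surface.

\begin{lemma}\label{ram}
(cf.\ \cite{Ram72}; \cite{Rei97}, Chapter 3) Let $D$ be a curve on $X$.
\begin{itemize}
\item[(1)] If $D$ is nef and not numerically connected, then $D^2=0$ and $D$ is a sum of two curves proportional to $D$.
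\item[(2)] If $D$ is numerically connected and $P$ is a line bundle of degree zero on each component of $D$, then a nonzero section of $P|_D$ vanishes nowhere. In particular $h^0(P|_D)\leq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $D=A+B$ for curves with $A\cdot B\leq 0$. Then $A^2=D\cdot A-A\cdot B\geq 0$, and likewise $B^2\geq 0$. Choose a rational number $t>0$ such that $A-tB$ is orthogonal to an ample class. Since $(A-tB)^2\geq 0$, the Hodge index theorem gives $A\equiv tB$. Hence $D\equiv(1+t)B$ and $0\leq tB^2=A\cdot B\leq 0$.

(2) Let $\sigma$ be a nonzero section. Take a maximal divisor $A$ with $0\leq A<D$ and $\sigma|_A=0$. For each component $\Gamma$ of $D-A$, the section $\sigma|_{A+\Gamma}$ is nonzero and lies in the kernel $P(-A)|_\Gamma$ of $P|_{A+\Gamma}\to P|_A$, so $A\cdot\Gamma\leq 0$. Thus $A\cdot(D-A)\leq 0$, which forces $A=0$. So $\sigma$ is nonzero on each reduced component of $D$, and has no zeros there because the degree is zero. Consequently evaluation at a point is injective on $H^0(P|_D)$.
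\end{proof}

\subsection{Sections of nef divisors} The following lemma is the key step.

\begin{lemma}\label{key}
Let $N$ be a nef curve on $X$. If every member of $|N|$ is numerically connected, then $h^0(N)\leq 1+\frac12N^2$.
\end{lemma}

\begin{proof}
Suppose not; in particular $h^0(N)\geq 2$. For every $D\in|N|$, the sequence $0\to\mathcal{O}_X\to N\to N|_D\to 0$ and Riemann--Roch give
\[
h^0(N|_D)\geq h^0(N)-1>\tfrac12N^2=\chi(N|_D).
\]
Since $\omega_D=(K_X+N)|_D$, duality yields $h^0(K_X|_D)=h^1(N|_D)>0$. By Lemma \ref{ram} (2), $K_X|_D$ is trivial and $h^0(K_X|_D)=1$.

We now argue as in the seesaw principle. Let the divisor $Y\subset X\times\mathbb{P}^1$ be the total space of a pencil in $|N|$, with projections $p:Y\to X$ and $f:Y\to\mathbb{P}^1$. The map $f$ is flat, and its fibres are the members of the pencil. By Grauert's theorem (\cite{Har77}, Corollary III.12.9), $f_*p^*K_X$ is a line bundle $\mathcal{O}_{\mathbb{P}^1}(m)$ with fibres $H^0(K_X|_D)$. The map $f^*\mathcal{O}_{\mathbb{P}^1}(m)\to p^*K_X$ is therefore surjective, hence an isomorphism. As $K_X\equiv 0$, comparing degrees on an integral curve in $Y$ that dominates $\mathbb{P}^1$ gives $m=0$. So $p^*K_X\cong\mathcal{O}_Y$. On the other hand, in the exact sequence
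\[
0\to (K_X-N)\boxtimes\mathcal{O}_{\mathbb{P}^1}(-1)\to K_X\boxtimes\mathcal{O}_{\mathbb{P}^1}\to p^*K_X\to 0
\]
the first term has no cohomology by the K\"unneth formula. Hence $H^0(Y,p^*K_X)=H^0(X,K_X)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{bound}
Let $L$ be an ample and globally generated line bundle on $X$. Then every nef curve $N$ satisfies
\[
h^0(N)\leq\max\left\{1+\tfrac12N^2,\ \tfrac12L\cdot N\right\}.
\]
\end{proposition}

\begin{proof}
If $N^2>0$, then Lemma \ref{key} applies by Lemma \ref{ram} (1).

If $N^2=0$, write $N\sim D_1+\dots+D_s$ with curves $D_i$ proportional to $N$ and with $s$ as large as possible (note that $s\leq L\cdot N$). By maximality and Lemma \ref{ram} (1), every member of every $|D_i|$ is numerically connected. In particular $h^0(D_1)=1$ by Lemma \ref{key}. The divisor $N_i=D_1+\dots+D_i$ is nef and $N_i\cdot D_i=0$, so $N_i$ has degree zero on each component of $D_i$. For $i\geq2$, Lemma \ref{ram} (2) now gives
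\[
h^0(N_i)\leq h^0(N_{i-1})+h^0(N_i|_{D_i})\leq h^0(N_{i-1})+1.
\]
Thus $h^0(N)\leq s$, and it remains to see that $L\cdot D_i\geq 2$ for all $i$. If $L\cdot D_i=1$, then $D_i$ is integral and carries a globally generated line bundle of degree one, so $D_i\cong\mathbb{P}^1$. Adjunction then gives $D_i^2=-2$, whereas $D_i^2=0$.
\end{proof}

\section{Stability of syzygy bundles on Enriques and bielliptic surfaces}

For an ample line bundle $L$ and a vector bundle $E$ on $X$, put $\mu_L(E)=(c_1(E)\cdot L)/\operatorname{rank}(E)$.

\begin{definition}
The bundle $E$ is {\it cohomologically stable} with respect to $L$ if $H^0(\wedge^rE\otimes N)=0$ whenever $0<r<\operatorname{rank}(E)$ and $N$ is a line bundle with $\mu_L(\wedge^rE\otimes N)\leq 0$.
\end{definition}

This implies slope stability, since a subsheaf $F\subset E$ of rank $r$ gives a nonzero section of $\wedge^rE\otimes(\det F)^{-1}$. Next comes Green's vanishing theorem. We prove it by the familiar device of viewing syzygies as sections on a power of $X$ (compare \cite{Voi02}).

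\begin{lemma}\label{green}
(\cite{Gre84}, Theorem (3.a.1)) Let $L$ and $N$ be line bundles on $X$ with $L$ globally generated, and let $r\geq1$. If $H^0(\wedge^rM_L\otimes N)\neq 0$, then $h^0(N)\geq r+1$.
\end{lemma}

\begin{proof}
In any characteristic, antisymmetrization embeds $\wedge^rM_L$ in $M_L^{\otimes r}\subset H^0(L)^{\otimes r}\otimes\mathcal{O}_X$. So we obtain a nonzero element of $H^0(L)^{\otimes r}\otimes H^0(N)$, that is, a nonzero section $\alpha(x_1,\dots,x_r;y)$ of $L\boxtimes\dots\boxtimes L\boxtimes N$ on $X^{r+1}$. The fibre of $M_L$ at $y$ consists of the sections of $L$ vanishing at $y$, so $\alpha$ vanishes whenever $y$ equals some $x_j$. For general points $p_0,\dots,p_r\in X$, the section
\[
s_i=\alpha(p_0,\dots,\widehat{p_i},\dots,p_r;\,\cdot\,)\in H^0(N)
\]
therefore vanishes at $p_j$ for $j\neq i$, but not at $p_i$. Hence $s_0,\dots,s_r$ are linearly independent.
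\end{proof}

We can now prove Theorem \ref{intro}, in the following form.

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface satisfying \eqref{hyp}. If $L$ is an ample and globally generated line bundle on $X$, then $M_L$ is cohomologically stable with respect to $L$.
\end{theorem}

\begin{proof}
Put $n=\operatorname{rank}(M_L)=h^0(L)-1$. Since $h^2(L)=h^0(K_X-L)=0$ and $\chi(\mathcal{O}_X)\geq0$, Riemann--Roch gives $\frac12L^2\leq n+1$. Let $0<r<n$, and let $N$ be a line bundle with $\mu_L(\wedge^rM_L\otimes N)\leq 0$. By \eqref{syz}, this says that $L\cdot N\leq\frac rnL^2$. By Lemma \ref{green} it suffices to prove that $h^0(N)<r+1$.

This is clear if $h^0(N)\leq 1$. Otherwise let $M$ be a member of the moving part of $|N|$. It is a nef curve with $h^0(M)=h^0(N)$ and $0<L\cdot M\leq\frac rnL^2$. Hence
\[
\frac{L\cdot M}{2}\leq\frac rn\,(n+1)<r+1,
\]
and then, by the Hodge index theorem,
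\[
\frac{M^2}{2}\leq\frac{L\cdot M}{L^2}\cdot\frac{L\cdot M}{2}<\frac rn\,(r+1)\leq r.
\]
Proposition \ref{bound} gives $h^0(M)<r+1$, as required.
\end{proof}

In the characteristics excluded from Theorem \ref{intro}, condition \eqref{hyp} still holds for every Enriques, bielliptic or quasi-bielliptic surface whose canonical bundle is nontrivial. Theorem \ref{main} therefore covers these surfaces too.

\begin{thebibliography}{ELM13}

\bibitem[Boa21]{Boa21}
Boada De Narvaez, Daniel.
\emph{Moduli of bielliptic surfaces}.
Ph.D. thesis, Technische Universit\"at M\"unchen, 2021.

\bibitem[Cam12]{Cam12}
Camere, Chiara.
\emph{About the stability of the tangent bundle of $\mathbb{P}^n$ restricted to a surface}.
Math. Z. 271 (2012), 499--507.

\bibitem[CL21]{CL21}
Caucci, Federico; Lahoz, Mart\'i.
\emph{Stability of syzygy bundles on abelian varieties}.
Bull. Lond. Math. Soc. 53 (2021), 1030--1036.

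\bibitem[Coa11]{Coa11}
Coand\u{a}, Iustin.
\emph{On the stability of syzygy bundles}.
Internat. J. Math. 22 (2011), 515--534.

\bibitem[Cos83]{Cos83}
Cossec, Fran\c{c}ois R.
\emph{Projective models of Enriques surfaces}.
Math. Ann. 265 (1983), 283--334.

\bibitem[EL92]{EL92}
Ein, Lawrence; Lazarsfeld, Robert.
\emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}.
Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 149--156.

\bibitem[ELM13]{ELM13}
Ein, Lawrence; Lazarsfeld, Robert; Mustopa, Yusuf.
\emph{Stability of syzygy bundles on an algebraic surface}.
Math. Res. Lett. 20 (2013), 73--80.

\bibitem[Gre84]{Gre84}
Green, Mark L.
\emph{Koszul cohomology and the geometry of projective varieties}.
J. Differential Geom. 19 (1984), 125--171.

\bibitem[Har77]{Har77}
Hartshorne, Robin.
\emph{Algebraic geometry}.
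Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[MP93]{MP93}
Mella, M.; Palleschi, M.
\emph{The $k$-very ampleness on an elliptic quasi bundle}.
Abh. Math. Sem. Univ. Hamburg 63 (1993), 215--226.

\bibitem[MR22]{MR22}
Mukherjee, Jayan; Raychaudhury, Debaditya.
\emph{A note on stability of syzygy bundles on Enriques and bielliptic surfaces}.
Proc. Amer. Math. Soc. 150 (2022), 3715--3724; arXiv:2111.08231.

\bibitem[Ram72]{Ram72}
Ramanujam, C. P.
\emph{Remarks on the Kodaira vanishing theorem}.
J. Indian Math. Soc. (N.S.) 36 (1972), 41--51.

\bibitem[Rei97]{Rei97}
Reid, Miles.
\emph{Chapters on algebraic surfaces}.
Complex algebraic geometry (Park City, 1993), IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 3--159.

\bibitem[Rek24]{Rek24}
Rekuski, Nick.
\emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}.
Math. Z. 307 (2024), Paper No. 2.

\bibitem[Sar26]{Sar26}
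Sarkar, Supravat.
\emph{Stable and unstable syzygy bundles on certain Picard rank one varieties}.
Preprint, arXiv:2607.10585.

\bibitem[Ser90]{Ser90}
Serrano, Fernando.
\emph{Divisors of bielliptic surfaces and embeddings in $\mathbb{P}^4$}.
Math. Z. 203 (1990), 527--533.

\bibitem[TLZ21]{TLZ21}
Torres-L\'opez, H.; Zamora, A. G.
\emph{$H$-stability of syzygy bundles on some regular algebraic surfaces}.
Beitr. Algebra Geom. (2021); arXiv:2008.11255.

\bibitem[Voi02]{Voi02}
Voisin, Claire.
\emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}.
J. Eur. Math. Soc. 4 (2002), 363--404.

\end{thebibliography}

\end{document}
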